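# Irreducible quadratic volume preserving maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lomelí and Meiss reduced every quadratic volume preserving map of $\mathbb R^3$ with quadratic inverse to an affine map composed with a shear. We ask what survives in $\mathbb R^n$. If the inverse is quadratic, the shear is block triangular with at most $\log_2 n+8$ blocks, and this is sharp up to the additive constant. Without that hypothesis no such reduction exists. For every $n\ge 15$ we construct quadratic volume preserving diffeomorphisms that are not skew products in any affine coordinates. This answers the homogeneous dependence problem in degree two, in the negative, and gives finite dimensional simple commutative Engel algebras.

**AMS classification scheme numbers:** 14R10, 14R15, 17A30, 37C05

## 1 Introduction

Quadratic maps that preserve a geometric structure tend to have simple normal forms. Hénon found the one for area preserving maps of the plane [1], and Moser showed that a quadratic symplectic map is an affine map composed with a shear [2]. Lomelí and Meiss [3] proved the analogue for volume preserving maps of $\mathbb R^3$ whose inverse is also quadratic. Such a map is $T\circ S$, where $T$ is affine and $S(x)=x+\frac12(x^TPx)v$, with $P$ symmetric and $Pv=0$. Their three normal forms follow from this decomposition.

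The theorem restricts both the dimension and the inverse. Keeping the second restriction, Lenz, Lomelí and Meiss treated dimension four [4]. In general, a quadratic shear is equivalent to a commutative algebra satisfying the Jacobi identity. These algebras have been classified up to dimension six [5]. They are nilpotent, of index bounded linearly in the number of generators [6, 7], so shears are triangular in every dimension.

Much less is known when the inverse is unrestricted. A quadratic map with constant nonzero Jacobian always has a polynomial inverse [8], although the Jacobian conjecture itself was disproved by Alpöge in 2026 (see [9]). The nonlinear parts of such maps have been classified for $n\le4$ [10], for $n=5$ [11, 12], and when their Jacobian has rank three [13]. Triangularity fails for $n=5$, but for $n\le5$ one coordinate can always be split off. Whether this is so in every dimension is the quadratic case of the homogeneous dependence problem.

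**Problem 1.1 (Quadratic dependence problem)** *Let $S(x)=x+H(x)$ preserve volume, where the components of $H$ are quadratic forms. Must these components be linearly dependent? Equivalently, must $S$ have a nonzero linear first integral?*

De Bondt found counterexamples for forms of higher degree, including cubic forms in dimension ten [14]. His examples do not include degree two. Umirbaev [15] relates the quadratic case to Albert's problem on nilalgebras, and asks whether every finite dimensional commutative Engel algebra is solvable. This is known when $x(x(xy))=0$ identically [16].

We first extend the decomposition of [3] to all dimensions, with a logarithmic bound on the number of triangular blocks (theorem 3.1). We then show that the hypothesis on the inverse cannot be removed. Theorem 4.1 gives an explicit counterexample to problem 1.1 in $\mathbb R^{15}$. Our main result, theorem 5.1, is stronger: in every dimension $n\geq15$ there are maps that carry no family of parallel affine subspaces to another such family. Moreover, every volume preserving map $x+H(x)$ as in problem 1.1 is the restriction of one of these to an invariant subspace.

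Two ingredients of the construction are borrowed. The first is a pencil of nilpotent $3\times3$ matrices that cannot be triangularized, which underlies the five dimensional examples of Suttles [17] and of Meisters and Olech [10]. The second is de Bondt's idea [14] of supplying a missing component by a determinant formed from two copies of a block. In the quadratic case these determinants are not invariant. The new step is to couple two such pairs so that their errors cancel.

## 2 Standard Form

Let $f:\mathbb R^n\to\mathbb R^n$ be quadratic with $\det Df\equiv1$. Put $L=Df(0)$ and $T(x)=Lx+f(0)$. Then $f=T\circ S$, where

$$S(x)=x+H(x),\qquad H(x)=\tfrac12M(x)x,\qquad M(x)=DH(x).$$

The matrix $M(x)$ is linear in $x$, and $M(x)y=M(y)x$. Following [3], we say that $S$ is in *standard form*. We quote two facts.

**Lemma 2.1** ([3, lemmas 2.1 and 2.2]) *For a quadratic map $S$ in standard form the following are equivalent:*

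i) $\det DS\equiv1$;

ii) *$S$ has a polynomial inverse;*

iii) $M(x)^n\equiv0$.

*When they hold, $S^{-1}$ has degree at most two if and only if $M(x)^2x\equiv0$.*

In the last case $S$ is called a *quadratic shear*. To verify i) it is enough to find a polynomial left inverse. The chain rule then makes $\det DS$ constant, and $DS(0)=I$.

We write $xy=M(x)y$. This commutative product turns $\mathbb R^n$ into an algebra $\mathcal A$, in general not associative. An *ideal* is a subspace $E$ with $M(x)E\subset E$ for all $x$.

**Definition 2.1** *The map $f$ is reducible if there are subspaces $E,E'$ of the same dimension, different from $0$ and $\mathbb R^n$, such that $f(x+E)\subset f(x)+E'$ for all $x$. Otherwise $f$ is irreducible.*

Thus $f$ is reducible when it becomes a skew product $(x,y)\mapsto(g(x),h(x,y))$ after affine changes of coordinates, chosen independently in the domain and the range.

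**Lemma 2.2** *Let $n\ge2$. Then $f$ is irreducible if and only if the only ideals of $\mathcal A$ are $0$ and $\mathcal A$. In that case the components of $H$ are linearly independent.*

**Proof:**

The condition in the definition says that $Df(x)E=L(I+M(x))E\subset E'$ for all $x$. At $x=0$ this forces $E'=LE$, and then it says that $E$ is an ideal. If a nonzero linear form $\ell$ satisfies $\ell\circ H=0$, then $\ell M(x)=0$ for all $x$, so $\ker\ell$ is a proper nonzero ideal. ∎

## 3 Quadratic Shears

In this section we assume that the inverse is quadratic, and measure how far $S$ can be from the shears that occur in $\mathbb R^3$.

**Definition 3.1** *The depth of $S$ is the least $c$ for which there is a splitting $\mathbb R^n=V_1\oplus\dots\oplus V_c$ such that*

$$S(x_1,\dots,x_c)=\bigl(x_1,\;x_2+H_2(x_1),\;\dots,\;x_c+H_c(x_1,\dots,x_{c-1})\bigr).\tag{1}$$

Shears have depth at most two when $n\le4$ [3, 4, 5].

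Let $\mathcal A^1=\mathcal A$ and $\mathcal A^{j+1}=\mathcal A\,\mathcal A^j$. The depth is the least $c$ with $\mathcal A^{c+1}=0$ (cf. [18]). Indeed, (1) gives $\mathcal A^j\subset V_j\oplus\dots\oplus V_c$ and $\mathcal A^{c+1}=0$. Conversely, take $V_j$ complementary to $\mathcal A^{j+1}$ in $\mathcal A^j$. Then (1) holds because $H(x+u)-H(x)\in\mathcal A^{j+1}$ for $u\in\mathcal A^j$.

For a shear, lemma 2.1 gives the identity $x(xx)=0$. We use the following theorem of Gutierrez Fernandez and Garcia ([6, Main Theorem]; see also [7, §1]).

**Lemma 3.1** *Let $\mathcal B$ be a commutative algebra over a field of characteristic zero that satisfies $x(xx)=0$. If $\mathcal B$ is generated by $k\ge4$ elements, then $\mathcal B^{k+5}=0$.*

In particular every shear has finite depth. The bound supplied by the lemma can be of order $n$, but the true growth is much slower.

**Theorem 3.1** *Let $f$ be a quadratic volume preserving diffeomorphism of $\mathbb R^n$ with quadratic inverse. Then $f=T\circ S$, where $T$ is affine and $S$ has the form (1) with*

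$$c\le\log_2n+8.$$

*For every $n$ there is a quadratic shear of $\mathbb R^n$ of depth at least $\lfloor\log_2n\rfloor$.*

**Proof:**

Let $c$ be the depth of $S$. We may assume that $c\ge9$, and we complexify $\mathcal A$. Choose a linear form $\varphi$ that does not vanish on $\mathcal A^c$, and define the nonzero $c$-linear form

$$\Psi_0(z_1,\dots,z_c)=\varphi\bigl(z_c(\cdots(z_3(z_2z_1))\cdots)\bigr).$$

For any $c$-linear form $\Psi$ on $\mathbb C^n$ and any word $I=i_1\dots i_c$, write $\Psi(I)=\Psi(e_{i_1},\dots,e_{i_c})$. Arrange these numbers in a matrix whose rows are indexed by the first $j$ letters and whose columns are indexed by the remaining ones. Let $r_j(\Psi)$ be its rank. The form $\Psi_0$ has two properties:

a) $r_1(\Psi)+\dots+r_c(\Psi)\le n$;

b) $\Psi(z_1,\dots,z_c)=0$ whenever the $z_i$ lie in a subspace of dimension at most $c-5$.

For a), a row of the $j$th matrix is a linear function of the partial product $e_{i_j}(\cdots(e_{i_2}e_{i_1}))\in\mathcal A^j$. This function vanishes on $\mathcal A^{j+1}$, since $\mathcal A^{c+1}=0$. Hence $r_j(\Psi_0)\le\dim\mathcal A^j/\mathcal A^{j+1}$, and we sum over $j$. Property b) is lemma 3.1, applied to a subalgebra with $c-5$ generators.

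Both properties are Zariski closed and invariant under $GL_n(\mathbb C)$. By the Borel fixed point theorem [19, 10.4], they are shared by a nonzero form $\Psi$ whose line is fixed by the triangular matrices. This form is a highest weight vector. After ordering the basis suitably, we therefore have integers $p_1\ge\dots\ge p_k>0$, with sum $c$, such that:

- $\Psi(I)=0$ unless each letter $i\le k$ occurs exactly $p_i$ times in $I$;
- if $p_i=p_{i+1}$, then $\Psi$ is invariant under $SL_2$ acting on $e_i,e_{i+1}$, so exchanging these two letters in $I$ changes $\Psi(I)$ at most by a sign.

Fix a word $I$ with $\Psi(I)\ne0$. By b), $k\ge c-4$. Call a letter *single* if $p_i=1$, and let $g$ be the number of single letters. Since $c\ge g+2(k-g)$, we have

$$g\ge2k-c\ge c-8.$$

Suppose that $\sigma_j$ of the first $j$ letters of $I$ are single. Permuting the single letters keeps $\Psi(I)$ nonzero. So every set of $\sigma_j$ single letters occurs as the set of single letters in the index of a nonzero row of the $j$th matrix. Rows belonging to different sets have disjoint supports, because the column index must contain exactly the remaining single letters. Thus $r_j(\Psi)\ge\binom g{\sigma_j}$.

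As $j$ runs from $1$ to $c$, the number $\sigma_j$ takes each of the values $1,\dots,g$. By a),

$$n\ge(2^g-1)+(c-g).$$

The right side is at least $2^g$ if $g<c$, and equals $2^c-1$ if $g=c$. In both cases $n\ge2^{c-8}$.

For the lower bound we use an exterior algebra, as in the classical examples of Zhevlakov (see [7]). On $\mathbb R^k\oplus\Lambda\mathbb R^k$ let

$$S(x,\xi)=(x,\ \xi+x\wedge\xi).$$

Its inverse is $(x,\xi-x\wedge\xi)$, so it is a shear. Its depth is at least $k+1$, because $e_k\wedge\dots\wedge e_1\wedge1\ne0$. The dimension is $k+2^k\le2^{k+1}$. For $n\ge4$, take $k=\lfloor\log_2n\rfloor-1$ and add fixed coordinates. For $n\le3$ there is nothing to prove. ∎

## 4 A Map of $\mathbb R^{15}$ without Linear Integrals

We now drop the assumption on the inverse. For $u,u'\in\mathbb R^2$, let $[u,u']$ be the determinant with columns $u$ and $u'$. Write a point of $\mathbb R^{14}$ as

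$$y=(m_1,m_2,w_1,w_2,a_1,a_2,b_1,b_2),\qquad m_i\in\mathbb R,\quad w_i,a_i,b_i\in\mathbb R^2.$$

From now on $i\in\{1,2\}$, and $j=3-i$ is the other index. For $t\in\mathbb R$, define $y'=K_t(y)$ by

$$\begin{aligned}
a_i'&=a_i+t\,w_i,\\
b_i'&=b_i+m_j\,w_i,\\
w_i'&=w_i+m_j\,a_i-t\,b_i,\\
m_i'&=m_i+[w_i,a_i].
\end{aligned}\tag{2}$$

The first three lines contain the nilpotent pencil mentioned in the introduction, with parameters $t$ and $m_j$. We also need the quadratic form

$$q(y)=[w_1,b_1]-[w_2,b_2].$$

The key fact is that $q(y)$ can be recovered from $K_t(y)$ without knowing $t$.

**Lemma 4.1** *Let $y'=K_t(y)$. Then $y$ is a polynomial function of $(t,y')$. Moreover, there is a polynomial $\Phi$ on $\mathbb R^{14}$, independent of $t$, such that $q(y)=\Phi(y')$.*

**Proof:**

Define three pairs of functions of $y'$ alone:

$$s_i=[a_i',b_i'],\qquad c_i=[w_i',a_i'],\qquad d_i=[w_i',b_i'].$$

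The first two lines of (2) give $m_ja_i-tb_i=m_ja_i'-tb_i'$. Hence

$$w_i=w_i'-m_ja_i'+tb_i'.\tag{3}$$

They also give $[w_i,a_i]=[w_i,a_i']$ and $[w_i,b_i]=[w_i,b_i']$. Substituting (3) in the right sides, we find

$$[w_i,a_i]=c_i-ts_i,\qquad [w_i,b_i]=d_i-m_js_i.\tag{4}$$

The last line of (2) now yields

$$m_i=m_i'-c_i+ts_i.\tag{5}$$

Equation (5) determines $m_1$ and $m_2$, and then (3) determines $w_i$. Finally $a_i=a_i'-tw_i$ and $b_i=b_i'-m_jw_i$. This proves the first claim.

By (4), $q(y)=d_1-d_2+m_1s_2-m_2s_1$. When we insert (5), the two terms $ts_1s_2$ cancel, leaving

$$q(y)=d_1-d_2+s_2(m_1'-c_1)-s_1(m_2'-c_2).$$

The right side is the required polynomial $\Phi(y')$. ∎

**Theorem 4.1** *The map of $\mathbb R^{15}$ given by*

$$S(t,y)=\bigl(t+q(y),\ K_t(y)\bigr)\tag{6}$$

*is a quadratic volume preserving diffeomorphism in standard form. The fifteen components of its quadratic part are linearly independent. Its inverse has degree $13$.*

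**Proof:**

If $(t',y')=S(t,y)$, then $t=t'-\Phi(y')$ by lemma 4.1, and $y$ is a polynomial in $(t,y')$. Thus $S$ has a polynomial left inverse, and lemma 2.1 applies.

The components of the quadratic part are $q$, the two forms $[w_i,a_i]$, and the coordinates of $tw_i$, $m_jw_i$ and $m_ja_i-tb_i$. They are nonzero, and no monomial occurs in two of them, so they are independent.

The inversion formulas give $t,m_i,w_i,a_i,b_i$ the degrees $4,6,7,11,13$, respectively, in $(t',y')$. ∎

This answers problem 1.1.

## 5 Irreducible Maps

The form $q$ and the maps $K_t$ can be attached to any quadratic volume preserving map. Let $S_0$ be such a map of $\mathbb R^k$, in standard form, with algebra $\mathcal A_0$. Choose nonzero linear forms $\lambda_1,\dots,\lambda_r$ on $\mathbb R^k$ and vectors $v_1,\dots,v_r\in\mathbb R^k$. Let $Y_1,\dots,Y_r$ be copies of $\mathbb R^{14}$. On $\mathbb R^k\oplus Y_1\oplus\dots\oplus Y_r$ define

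$$S(x,y_1,\dots,y_r)=\Bigl(S_0(x)+\sum_{\nu=1}^r q(y_\nu)v_\nu,\ K_{\lambda_1(x)}(y_1),\ \dots,\ K_{\lambda_r(x)}(y_r)\Bigr).\tag{7}$$

**Lemma 5.1** *The map (7) is a quadratic volume preserving diffeomorphism in standard form. It leaves $\mathbb R^k$ invariant and agrees there with $S_0$.*

**Proof:**

The nonlinear terms of (7) are quadratic forms, and $K_t(0)=0$, $q(0)=0$. So only volume preservation needs proof. By lemma 4.1,

$$x=S_0^{-1}\Bigl(x'-\sum_\nu\Phi(y_\nu')v_\nu\Bigr),$$

and $y_\nu$ is a polynomial in $\lambda_\nu(x)$ and $y_\nu'$. Since $S_0^{-1}$ is polynomial, this gives a polynomial left inverse. ∎

Next we examine the ideals of the algebra $\mathcal A$ of (7).

**Lemma 5.2** *Suppose that an ideal $E$ of $\mathcal A$ contains a vector $(x,y_1,\dots,y_r)$ with $(\lambda_\nu(x),y_\nu)\ne0$. Then $E$ contains $Y_\nu$ and $v_\nu$.*

**Proof:**

Fix $\nu$ and put $v=v_\nu$. For a vector $z=(x,y_1,\dots,y_r)$, let $t=\lambda_\nu(x)$ and let $m_i,w_i,a_i,b_i$ be the coordinates of $y_\nu$.

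For $u\in\mathbb R^2$, let $A_i(u)\in Y_\nu$ be the vector with $a_i=u$ and all other coordinates zero. Define $B_i(u)$ and $W_i(u)$ in the same way, and let $\mu_i$ be the unit vector in the $m_i$ direction. Put $\epsilon_1=1$ and $\epsilon_2=-1$. Differentiating the quadratic part of (7) gives

$$\begin{aligned}
z\,A_i(u)&=m_jW_i(u)+[w_i,u]\,\mu_i,\\
z\,B_i(u)&=-tW_i(u)+\epsilon_i[w_i,u]\,v,\\
z\,W_i(u)&=tA_i(u)+m_jB_i(u)+[u,a_i]\,\mu_i+\epsilon_i[u,b_i]\,v,\\
z\,\mu_j&=B_i(w_i)+W_i(a_i).
\end{aligned}\tag{8}$$

Choose also $\xi\in\mathbb R^k$ with $\lambda_\nu(\xi)=1$. The $w_i$ coordinate of $z\xi$ is $-b_i$.

We first find a vector of $E$ with $w_i\ne0$ for some $i$. If the given vector $z$ has $w_1=w_2=0$, then one of $t,m_j,a_i,b_i$ is nonzero for some $i$. The products $zB_i(u)$, $zA_i(u)$, $z\mu_j$ and $z\xi$ lie in $E$. Their $w_i$ coordinates are $-tu$, $m_ju$, $a_i$ and $-b_i$, so for $u\ne0$ one of them will do.

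Now let $z\in E$ have $w_i\ne0$, and choose $u$ with $[w_i,u]=1$. Then

$$z_1=zA_i(u)=\mu_i+m_jW_i(u)\in E.$$

The vector $z_1$ has $m_i=1$ and $w_j=0$. The first line of (8), with the indices exchanged, gives $z_1A_j(u')=W_j(u')$. Hence $W_j(u')\in E$ for every $u'$.

Again by (8),

$$W_j(u)A_j(u')=[u,u']\mu_j,\qquad W_j(u)B_j(u')=\epsilon_j[u,u']v,\qquad \mu_jA_i(u)=W_i(u).$$

So $E$ contains $\mu_j$, $v$ and every $W_i(u)$. The first of these identities, with $i$ in place of $j$, gives $\mu_i\in E$. Finally, the identities $\mu_jW_i(u)=B_i(u)$ and $\xi W_i(u)=A_i(u)$ hold for both values of $i$, and supply the rest of $Y_\nu$. ∎

**Theorem 5.1**

i) *For every $n\ge15$ there is an irreducible quadratic volume preserving diffeomorphism of $\mathbb R^n$ in standard form, with integer coefficients. For $n=15$ one may take (6).*

ii) *Every quadratic volume preserving map of $\mathbb R^k$ in standard form is the restriction, to an invariant subspace, of an irreducible one on $\mathbb R^{15k}$.*

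**Proof:**

In each case we use (7). By lemmas 2.2 and 5.1, it suffices to show that a nonzero ideal $E$ is all of $\mathcal A$. Note that $\mathcal A_0=\mathbb R^k$ is a subalgebra of $\mathcal A$, so $E\cap\mathbb R^k$ is an ideal of $\mathcal A_0$.

**i)** Let $k=n-14$ and

$$S_0(x)=\bigl(x_1,\ x_2+H_2(x_1),\ \dots,\ x_k+H_k(x_1,\dots,x_{k-1})\bigr),\tag{9}$$

where each $H_l$ is a quadratic form in which $x_{l-1}^2$ has a nonzero coefficient. For example, we may take $H_l=x_{l-1}^2$. Let $r=1$, $\lambda_1(x)=x_k$ and $v_1=e_1$. For $k=1$ the resulting map is (6).

If the first nonzero coordinate of $x\in\mathcal A_0$ is the $l$th, with $l<k$, then the first nonzero coordinate of $xx$ is the $(l+1)$st. Therefore every nonzero ideal of $\mathcal A_0$ contains $e_k$, and an ideal of $\mathcal A_0$ that contains $e_1$ is all of $\mathcal A_0$.

Either $E$ contains a vector with $y_1\ne0$, or $E\subset\mathbb R^k$ and so $e_k\in E$. In both cases lemma 5.2 shows that $E$ contains $Y_1$ and $e_1$. Then $E\cap\mathbb R^k=\mathbb R^k$, and $E=\mathcal A$.

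**ii)** Let $S_0$ be the given map. Take $r=k$, $\lambda_\nu(x)=x_\nu$ and $v_\nu=e_{\nu+1}$, with indices modulo $k$. Any nonzero vector of $E$ satisfies the hypothesis of lemma 5.2 for some $\nu$. Hence $E$ contains $Y_\nu$ and $e_{\nu+1}$. The vector $e_{\nu+1}$ satisfies the hypothesis for $\nu+1$. Going once around the cycle, we find that $E$ contains every $Y_\nu$ and every $e_\nu$. ∎

Irreducibility is unaffected by composition with an invertible affine map. So for these $S$, no map $T\circ S$ is affinely conjugate to a skew product. In any affine coordinates its $n$ components have independent quadratic parts, whereas each normal form of [3] has at most one nonlinear component.

Irreducible maps are also plentiful. The family (9) has $\binom{n-13}{3}$ coefficients, compared with $\binom{n+1}{3}$ for all triangular maps of $\mathbb R^n$ in standard form. Both numbers are asymptotic to $n^3/6$, while affine changes of coordinates account for only $O(n^2)$ parameters.

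A commutative algebra is called *Engel* if some fixed power of every multiplication operator vanishes. The proofs in sections 4 and 5, and lemma 2.1, hold over any field of characteristic zero. We obtain a negative answer to the question posed in [15] as "Albert's problem III".

**Corollary 5.1** *Over any field of characteristic zero, there is a simple commutative Engel algebra of every dimension $n\ge15$. Every finite dimensional commutative Engel algebra embeds in a finite dimensional simple one. In particular, such algebras need not be solvable.*

**Proof:**

A finite dimensional commutative algebra is the algebra of the map $x+\frac12xx$. By lemma 2.1 it is Engel exactly when this map has Jacobian determinant one. Now apply theorem 5.1 and lemma 2.2. A simple algebra satisfies $\mathcal A^2=\mathcal A$, so it is not solvable. ∎

## 6 Conclusions

The assumption of a quadratic inverse in [3] is essential. With it, a quadratic volume preserving map of $\mathbb R^n$ is an affine map composed with a triangular shear, and the largest possible depth is $\log_2n+O(1)$. Without it, the map need not have any affine skew product structure once $n\ge15$.

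Two thresholds remain undetermined. The least dimension in which problem 1.1 has a negative answer lies between $6$ and $15$, by [11, 12] and theorem 4.1. The least degree of the inverse of a counterexample lies between $3$ and $13$, by theorems 3.1 and 4.1. We have not shown that either upper bound is optimal.

Our results do not settle Albert's original problem, which assumes power associativity. Nor does (6) contradict Rusek's conjecture that quadratic automorphisms are tame (see [13]). By (3), (5) and lemma 4.1, this map is obtained by updating $(a,b)$, $w$, $m$ and $t$ in turn, each by a polynomial in the other variables. A structure theorem valid for all quadratic volume preserving maps would have to allow nonlinear steps of this kind.
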